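\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bp}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qe}{\hfill{\rm Q.E.D.}\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\D}{{\cal D}}
\newcommand{\I}{{\cal I}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sh}{{\mathsf S}}
\newcommand{\Bh}{{\mathsf B}}
\newcommand{\Dh}{{\mathsf D}}
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
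\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Morse index theorem without the Legendre condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove a Morse index theorem for index forms of any order with integrable
coefficients. The highest order term may be indefinite and may degenerate on an
arbitrary set. Whenever the spectral flow is defined in some energy norm, it is
given by a Maslov index of limits of fundamental solutions. Whenever the relative
Morse index is defined, it is given by the Maslov-type index of one explicit
Hamiltonian system. We also find the integrability threshold for the highest order
term beyond which the spectral flow no longer depends only on the ends of the path.}
\end{abstract}

\section{Introduction}

\subsection{History}

Morse's index theorem counts the negative directions of a second variation by
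conjugate points. H.~Edwards \cite{Ed} extended it in 1964 to systems of higher
order, and J.~J.~Duistermaat \cite{Du} extended it in 1976 to general boundary
conditions by means of the Maslov index. If the highest order term is indefinite,
the Morse index is infinite. Substitutes for semi-Riemannian geodesics were found in
\cite{PT,MPP}. In 2005, C.~Zhu \cite[Theorem 2.1]{Zh} considered a path of index
forms $\I_{s,R}$ of even order with boundary condition $R$, the associated operators
$L_{s,R}$ and the associated symplectic paths $\gamma_{p_s}$, and proved that
\begin{equation}\label{e:zhu}
-\spf\{\I_{s,R}\}=-\spf\{L_{s,R}\}=i_{W(R)}(\gamma_{p_1})-i_{W(R)}(\gamma_{p_0}).
\end{equation}
He assumed differentiable coefficients and the {\bf Legendre condition}, that is,
invertibility of the highest order coefficient at every point. See also \cite{Po},
and \cite{HWY} for arbitrary self-adjoint boundary conditions in the convex case.

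Later work allowed singular end points. X.~Hu and A.~Portaluri \cite{HP} treated
asymptotically hyperbolic systems. In 2025 and 2026, X.~Hu, A.~Portaluri and L.~Wu
\cite{HPW1,HPW2} proved spectral flow formulas for singular Sturm--Liouville
operators of second order, in \cite{HPW2} with two singular ends and varying
domains. In these papers the highest order coefficient is still locally $C^1$ and
invertible in the interior of the interval. The abstract formulas in \cite{BZ} and
\cite[Theorem A]{HPW2} require an injective minimal operator, which a degenerate
equation need not have.

The Legendre condition has been removed in optimal control. A.~Agrachev and
I.~Beschastnyi \cite{AB} prove Morse index theorems for very general extremals in
terms of ${\cal L}$-derivatives. Their existence theorem for these Lagrangian spaces
assumes that the positive or the negative index of the form is finite. We know of no
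general index theorem for forms that are both degenerate and strongly indefinite.

\subsection{Set up for degenerate Lagrangian systems}

Fix positive integers $m,n$ and $T>0$, and put $d=mn$. We work over $\C$, with inner
products linear in the first variable; real problems are to be complexified. For $x$
in $\D[a,b]=W^{m,\infty}([a,b];\C^n)$ put
\[
z_x=(x,\dot x,\ldots,x^{(m-1)}),\qquad jx=(z_x,x^{(m)}),\qquad
\partial x=(z_x(a),z_x(b))\in\C^{2d}.
\]
Write $\D=\D[0,T]$. For a subspace $R\subset\C^{2d}$ let
$\D_R=\{x\in\D;\ \partial x\in R\}$. A {\bf coefficient} is an integrable matrix
function $q$ on $[0,T]$ acting on $\C^d\oplus\C^n$. Its blocks and its form are
\[
q=\begin{pmatrix}q_{zz}&q_{zw}\\ q_{wz}&q_{ww}\end{pmatrix},\qquad
\I_q(x,x')=\int_0^T\la q\,jx,jx'\ra\,dt .
\]
The highest order term is $q_{ww}$. If it degenerates, the form is not Fredholm on
the Sobolev space $H^m$ (see Theorem \ref{t:2}). So the Hilbert space has to be
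adapted to the problem.

\begin{definition}
An {\bf energy} is a Hermitian coefficient $g$ such that
$\|x\|^2:=\I_g(x,x)\ge0$ for all $x\in\D$. We denote by $H$ the Hilbert space
obtained from $\D$ by dividing out the null vectors and completing, and by $H_R$ the
closure of $\D_R$ in $H$.
\end{definition}

Let $p_s$, $0\le s\le1$, be Hermitian coefficients which form a continuous curve in
$L^1$. Put $\I_s=\I_{p_s}$. Our only hypothesis is that the spectral flow makes
sense:

\medskip
\noindent{\bf (F)}\quad{\it For a given energy $g$, the forms $\I_s$ extend to a
norm continuous curve of bounded Fredholm forms on $H$.}
\medskip

The subspace $H_R$ has finite codimension, so the restrictions $\I_{s,R}$ of $\I_s$
to $H_R$ are Fredholm too. The setting of \cite{Zh} is the case $g=I$. Here are two
other cases, both with $m=1$. More are given in \S\ref{ss:compl}.

\begin{example}\rm
(a) Let $\alpha\ge0$ be any integrable function and let $\Sigma=\diag(I_k,-I_{n-k})$.
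Take
\[
\I_s(x,x)=\int_0^T\big(\alpha\la\Sigma\dot x,\dot x\ra+\la(\Sigma+r_s+c_s)x,x\ra\big)dt,
\qquad g=\diag(I,\alpha I).
\]
Here $r_s,c_s$ are Hermitian curves in $L^\infty$, $\|r_s\|_\infty<1$, and $c_s$ is
supported in a compact interval on which $1/\alpha$ is integrable. The form is
invertible for $c_s=0$, and $c_s$ is a compact perturbation. So (F) holds. The
function $\alpha$ may vanish on a Cantor set of positive measure.

(b) A constraint $a\dot x+bx=0$ adds the term
$2\re\int\la a\dot x+bx,\lambda\ra dt$ to the index form. The multiplier $\lambda$ is
a new unknown, and the highest order term is now degenerate at every point. Take the
energy $\int(|x|^2+|\dot x|^2+|\lambda|^2)dt$. If all coefficients are bounded, the
form is a compact perturbation of multiplication by
$\left(\begin{smallmatrix}p_{ww}&a^*\\ a&0\end{smallmatrix}\right)$ in the variables
$(\dot x,\lambda)$. It is Fredholm when this matrix has a bounded inverse.
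\end{example}

\subsection{The highlights of the paper}

One would like (\ref{e:zhu}) to hold under (F) alone, for a suitable definition of
the last two terms. This is false. It already fails for polynomial coefficients
whose highest order term degenerates at a single point (Theorem \ref{t:4}). We prove
two replacements, Theorems \ref{t:1} and \ref{t:3}. Neither assumes anything on the
rank, the sign or the regularity of the highest order term. We also extend
(\ref{e:zhu}) itself up to a sharp threshold (Theorem \ref{t:2}), and this contains
\cite[Theorem 2.1]{Zh}.

Several ideas are borrowed. Our Lagrangian spaces are those of the linearized
Lagrange multiplier rule, like the ${\cal L}$-derivatives of \cite{AB}. Proposition
\ref{p:lagr} is a version for forms of the spectral flow formula of \cite{BZ}.
Cutting the interval goes back to Morse's broken geodesics, and one cut at a regular
point is used in \cite{HPW2} to restore injectivity. We also use the
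Birman--Schwinger principle, limiting absorption and elliptic regularization. The
doubling in Theorem \ref{t:3} resembles the spectral localizer of \cite{LS}. The
example behind Theorem \ref{t:4} is a Thouless pump on a half-line; see \cite{Go}.

We keep the energy fixed along the path, and we study the realization that it
selects. Varying domains and the other self-adjoint extensions at a singular end,
which \cite{HPW2} treats under the interior Legendre condition, are not considered.

The results are stated in \S2. The facts we need on the spectral flow and on the
Maslov index are collected in \S3 and \S4. The proofs of the results are in \S5.

\section{Main results}\label{s:main}

Define $\Sh(z_0,\ldots,z_{m-1})=(z_1,\ldots,z_{m-1},0)$ and
$\Bh w=(0,\ldots,0,w)\in\C^d$ for $z_k,w\in\C^n$. The Jacobi equation of a
coefficient $q$, Hermitian or not, is
\begin{equation}\label{e:ham}
\dot z=\Sh z+\Bh w,\qquad (\dot\xi+\Sh^*\xi,\ \Bh^*\xi)=q\,(z,w).
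\end{equation}
We call $q$ {\bf regular} if $q_{ww}$ is invertible almost everywhere and
\[
q_{ww}^{-1},\quad q_{ww}^{-1}q_{wz},\quad q_{zw}q_{ww}^{-1},\quad
q_{zw}q_{ww}^{-1}q_{wz}\ \in L^1 .
\]
Then $w$ can be eliminated, and (\ref{e:ham}) is a linear system for
$u=(\xi,z)\in\C^{2d}$ with integrable coefficients. Let $\gamma_q(t,a)$ be its
fundamental solution with $\gamma_q(a,a)=I$, and let $\gamma_q(t)=\gamma_q(t,0)$. For
Hermitian $q$ this is the symplectic path of \cite{Zh}, up to the order and the signs
of the coordinates.

For a finite-dimensional Hilbert space $Y$ and a subspace $R\subset Y$, we give
$Y\times Y$ the symplectic form and the Lagrangian subspace
\[
\Omega((\eta,y),(\eta',y'))=\la\eta,y'\ra-\la y,\eta'\ra,\qquad W(R)=R^\perp\times R .
\]
A pair $(u(a),u(b))$ is always written as $(\eta,y)$ with $\eta=(-\xi(a),\xi(b))$ and
$y=(z(a),z(b))$. In this way $\Gr\gamma_q(b,a)\subset\C^{2d}\times\C^{2d}$. The
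Maslov-type index of a symplectic path is
$i_W(\gamma)=\Mas\{\Gr\gamma(t),W;\ 0\le t\le T\}$.

For a partition $\Delta:0=t_0<\cdots<t_N=T$ and $R\subset\C^{2d}$ put
\[
R_\Delta=\{(y_1^-,y_1^+,\ldots,y_N^-,y_N^+)\in\C^{2dN};\
y_k^+=y_{k+1}^-\ (k<N),\ (y_1^-,y_N^+)\in R\}.
\]
Thus $W(R_\Delta)$ says that $u$ is continuous at the inner points of $\Delta$ and
that its outer values lie in $W(R)$.

We say that $H_R$ {\bf embeds in $L^2$} if the identity of $\D_R$ extends to a
bounded injection $H_R\to L^2$. In that case we define $L_{s,R}x=f$ to mean that
$x\in H_R$ and $\I_s(x,x')=\la f,x'\ra_{L^2}$ for all $x'\in H_R$.

We shall answer the following questions.
\begin{itemize}
\item What replaces the fundamental solution in the index theorem when the Jacobi
equation cannot be solved for $w$?
\item Can the relative Morse index still be read off from a symplectic path?
\item For which highest order terms does (\ref{e:zhu}) remain true?
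\end{itemize}

\begin{theorem}\label{t:1}
Assume {\rm (F)}.
\begin{enumerate}
\item[{\rm (i)}] Let $s\in[0,1]$ and $0\le a<b\le T$. Let $\rho\in L^1$ satisfy
$\rho\ge1+|g|+|p_s|$. The coefficients $p_s+\ii\eps g+\ii\delta\rho I$ with
$0<\eps,\delta\le1$ are regular, and the limit
\begin{equation}\label{e:lim}
\Gamma_s(a,b)=\lim_{\eps\downarrow0}\ \lim_{\delta\downarrow0}\
\Gr\gamma_{p_s+\ii\eps g+\ii\delta\rho I}(b,a)
\end{equation}
exists in the Grassmannian. It is Lagrangian and does not depend on $\rho$.
\item[{\rm (ii)}] There is a partition $\Delta_0$ with the following property. For
every refinement $\Delta$ of $\Delta_0$, the curve
$\Gamma_s^\Delta=\bigoplus_k\Gamma_s(t_{k-1},t_k)$ is continuous, and for every $R$
\begin{equation}\label{e:main}
-\spf\{\I_{s,R};\ 0\le s\le1\}=\Mas\{\Gamma^\Delta_s,W(R_\Delta);\ 0\le s\le1\}.
\end{equation}
\item[{\rm (iii)}] If $H_R$ embeds in $L^2$, then $L_{s,R}$ is a gap continuous curve
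of self-adjoint Fredholm operators, and $\spf\{L_{s,R}\}=\spf\{\I_{s,R}\}$.
\end{enumerate}
\end{theorem}

We call $\Gamma_s(a,b)$ the {\bf Jacobi relation}. It need not be the graph of a
matrix. The partition cannot be omitted in general (Remark \ref{r:part}). It can be
omitted, together with the limits, if the inverse of the highest order term is
integrable.

\begin{theorem}\label{t:2}
Let $h(t)$ be positive definite $n\times n$ matrices with $h,h^{-1}\in L^1$, and let
$g=\diag(I_d,h)$. Assume that
\[
\beta_s:=h^{-1/2}(p_s)_{ww}h^{-1/2},\qquad h^{-1/2}(p_s)_{wz},\qquad (p_s)_{zz}
\]
are continuous curves in $L^\infty$, $L^2$ and $L^1$ respectively. Then {\rm (F)}
holds if and only if every $\beta_s$ has an inverse in $L^\infty$. In this case $p_s$
is regular, $\Gamma_s(0,T)=\Gr\gamma_{p_s}(T)$, and {\rm (\ref{e:zhu})} holds for
every $R$.
\end{theorem}

Here the highest order term may have zeros, and its signature may vary measurably
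with $t$. For $h=I$ and the coefficients of \cite{Zh}, integration by parts shows that
$L_{s,R}$ extends the self-adjoint operator used there. So the two operators coincide,
and we recover \cite[Theorem 2.1]{Zh}.

The relative Morse index $I(\I_{0,R},\I_{1,R})$ is defined when $\I_0$ is Fredholm and
$\I_1-\I_0$ is compact. It is minus the spectral flow of the segment joining the two
forms \cite[Definition 3.2]{Zh}. The next theorem computes it in all these cases.

\begin{theorem}\label{t:3}
Let $g$ be an energy, and let $p_0,p_1$ be Hermitian coefficients whose forms are
bounded on $H$. Assume that $\I_0$ is Fredholm and that $\I_1-\I_0$ is compact. Put
$\rho=1+|g|+|p_0|+|p_1|$, and consider the following Hermitian coefficient for pairs
of $\C^n$-valued functions:
\begin{equation}\label{e:hat}
\hat p=\begin{pmatrix}p_1+2\eps g&\eps g+\delta\rho I\\
\eps g+\delta\rho I&-p_0-2\eps g\end{pmatrix}.
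\end{equation}
Fix $R$. For every sufficiently small $\eps>0$ there is $\delta_0>0$ such that, for
$0<\delta<\delta_0$, the coefficient $\hat p$ is regular and
\begin{equation}\label{e:rel}
I(\I_{0,R},\I_{1,R})=i_{W(R\oplus R)}(\gamma_{\hat p})-\dim\big(\Gr(I_{2d})\cap W(R)\big).
\end{equation}
\end{theorem}

Finally, the condition $h^{-1}\in L^1$ in Theorem \ref{t:2} is sharp.

\begin{theorem}\label{t:4}
Let $m=1$, $n=2$ and $R=\{0\}$. Let $h\in L^1$ be a positive function such that $1/h$
is integrable on every $[a,T]$ with $a>0$, but not on $[0,T]$. Then there are an
energy and a curve $p_s$ satisfying {\rm (F)} such that
\[
(p_s)_{ww}=h\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad p_1=p_0,\qquad
\spf\{\I_{s,R}\}=-1 .
\]
In particular the spectral flow is not of the form $i(p_0)-i(p_1)$ for any function
$i$. For $T=1$ and $h=t^2$, both $g$ and $p_s$ can be taken polynomial in $t$.
\end{theorem}

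\section{Spectral flow}

\subsection{Properties of the spectral flow}

We use the spectral flow of \cite{Ph,BLP} with the convention of \cite{Zh}. In finite
dimensions $\spf\{A_s\}=m^-(A_0)-m^-(A_1)$, where $m^\pm$ denote the positive and the
negative index. Bounded forms are identified with the operators which represent them.
We shall use these facts \cite[Propositions 3.1, 3.2 and Lemma 3.2]{Zh}.
\begin{itemize}
\item The spectral flow is additive under catenation and direct sums. It vanishes on
curves of constant nullity and on the boundary of any continuous square of
self-adjoint Fredholm operators.
\item It is invariant under congruence: $\spf\{P_s^*A_sP_s\}=\spf\{A_s\}$ for every
curve of isomorphisms $P_s$.
\item At an interior point where the derivative of a $C^1$ curve is nondegenerate on
the kernel, the contribution is the signature of this derivative on the kernel.
\end{itemize}
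Also, a bounded Hermitian form is Fredholm if and only if its restriction to a closed
subspace of finite codimension is. Below, $V,X,Y$ are Hilbert spaces.

\subsection{Calculation by Schur complements}

\begin{lemma}\label{l:schur}
Let $B_s$ and $F_s:V\to Y$ be curves of bounded operators, with $B_s$ self-adjoint and
invertible on $V$. Let $J$ be bounded, self-adjoint and invertible on $Y$. Then
$B_s-F_s^*J^{-1}F_s$ is Fredholm, or invertible, if and only if
$J-F_sB_s^{-1}F_s^*$ is. Two such Fredholm curves have the same spectral flow.
\end{lemma}

\bp The curve $\left(\begin{smallmatrix}B_s&F_s^*\\ F_s&J\end{smallmatrix}\right)$ is
congruent both to $(B_s-F_s^*J^{-1}F_s)\oplus J$ and to
$B_s\oplus(J-F_sB_s^{-1}F_s^*)$. \qe

For $A$ bounded and self-adjoint on $V$, and $F:V\to Y$ bounded, define
\[
\Lambda(A,F)=\{(\eta,Fv)\in Y\times Y;\ Av=F^*\eta\}.
\]

\begin{lemma}\label{l:local}
Let $A_s$ be a curve of bounded self-adjoint Fredholm operators with
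$\ker A_s\cap\ker F=\{0\}$. Every $s_0$ has a neighbourhood on which
$A_s+\kappa F^*F$ is invertible for some $\kappa>0$. Put
$M_s=F(A_s+\kappa F^*F)^{-1}F^*$ there. Then
\begin{equation}\label{e:param}
\Lambda(A_s,F)=\{(\zeta-\kappa M_s\zeta,\ M_s\zeta);\ \zeta\in Y\}.
\end{equation}
Moreover $I-\kappa M_s$ is Fredholm, and $\spf\{A_s\}=\spf\{I-\kappa M_s\}$ on every
compact interval in this neighbourhood.
\end{lemma}

\bp Let $\Pi$ be the orthogonal projection onto $\ker A_{s_0}$. For small $\kappa$ the
compression of $A_{s_0}+\kappa F^*F$ to $(\ker A_{s_0})^\perp$ is invertible. Its
Schur complement is $\kappa(\Pi F^*F\Pi+O(\kappa))$, which is invertible on
$\ker A_{s_0}$ because $F$ is injective there. This proves the first claim. For
(\ref{e:param}) put $\zeta=\eta+\kappa Fv$. The rest is Lemma \ref{l:schur} with
$B_s=A_s+\kappa F^*F$ and $J=\kappa^{-1}I$. \qe

\begin{proposition}\label{p:op}
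In Lemma {\rm\ref{l:local}}, let $F$ be injective with dense range. Then
$\Lambda(A_s,F)=\{(L_sy,y)\}$ for a gap continuous curve $L_s$ of self-adjoint
Fredholm operators on $Y$, and $\spf\{L_s\}=\spf\{A_s\}$.
\end{proposition}

\bp The claim is local in $s$. The operator $M_s$ is self-adjoint and injective. By
(\ref{e:param}), $L_s=M_s^{-1}-\kappa$. So $L_s$ is self-adjoint and has the norm
continuous resolvent $M_s$. We have $I-\kappa M_s=L_s(L_s+\kappa)^{-1}$. The M\"obius
map $\lambda\mapsto\lambda/(\lambda+\kappa)$ fixes $0$ and is increasing near $0$.
Hence $L_s$ is Fredholm and $\spf\{L_s\}=\spf\{I-\kappa M_s\}$. \qe

\subsection{A formula for the relative Morse index}

In this subsection $\iota:X\to V$ is bounded and has dense range.

\begin{lemma}\label{l:pen}
Let $S$ be bounded on $V$ with $\re\la Sv,v\ra\ge c\|v\|^2$, where $c>0$. Then
$\iota^*S\iota+\delta$ is invertible for $\delta>0$. As $\delta\downarrow0$, the
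operators $Z_\delta=\iota(\iota^*S\iota+\delta)^{-1}\iota^*$ stay bounded and converge
weakly to $S^{-1}$. Hence $F_1Z_\delta F_2\to F_1S^{-1}F_2$ in norm for compact
$F_1,F_2$.
\end{lemma}

\bp Invertibility follows from the Lax--Milgram lemma. If
$(\iota^*S\iota+\delta)x=\iota^*f$, then
$c\|\iota x\|^2+\delta\|x\|^2\le\|f\|\,\|\iota x\|$. So $\|\iota x\|\le\|f\|/c$ and
$\delta\|x\|^2\le\|f\|^2/c$, and in particular $\delta x\to0$. Any weak limit point
$v$ of $\iota x$ therefore satisfies $\iota^*(Sv-f)=0$. Since $\iota^*$ is injective,
$v=S^{-1}f$. \qe

\begin{proposition}\label{p:double}
Let $A_s=A_0+sK$ be bounded and self-adjoint on $V$, with $A_0$ Fredholm and $K$
compact. Let $\iota$ act on both summands of $X\oplus X$, and put
\[
\Sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\qquad
\hat A_s=\begin{pmatrix}A_s+2\eps&\eps\\ \eps&-A_0-2\eps\end{pmatrix},\qquad
\hat A_s^\delta=\iota^*\hat A_s\iota+\delta\Sigma .
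\]
Then $\re\la\Sigma\hat A_0^\delta x,x\ra\ge\delta\|x\|^2$, and $\hat A^\delta_s$ is
Fredholm. For every small $\eps>0$ we have $\spf\{\hat A_s^\delta\}=\spf\{A_s\}$ for
all small $\delta>0$.
\end{proposition}

\bp The Hermitian part of $\Sigma\hat A_0$ is $\eps I$, and
$\Sigma\hat A_0^\delta=\iota^*\Sigma\hat A_0\iota+\delta$. This gives the inequality.
Hence $\hat A_0$ and $\hat A_0^\delta$ are invertible, and their compact perturbations
$\hat A_s$ and $\hat A_s^\delta$ are Fredholm.

{\bf Step 1.} Take $\eps$ so small that neither $A_0$ nor $A_1$ has spectrum in
$[-4\eps,0)$. Then $\spf\{A_s\}=\spf\{A_s+2\eps\}$, and
$\|(A_s+2\eps)^{-1}\|\le1/(2\eps)$ for $s=0,1$. Shrink the off-diagonal entries of
$\hat A_s$ to zero. During this homotopy the end points stay invertible, and all the
operators are compact perturbations of the one at $s=0$. Thus
$\spf\{\hat A_s\}=\spf\{A_s\}$, and $\hat A_1$ is invertible.

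{\bf Step 2.} Write $\hat A_s=\hat A_0+sF^*JF$ with $F$ compact and $J=J^*=J^{-1}$.
Lemma \ref{l:schur}, applied with $\sqrt s\,F$ and $-J$, gives
\[
\spf\{\hat A_s\}=\spf\{-J-sF\hat A_0^{-1}F^*\},\qquad
\spf\{\hat A_s^\delta\}=\spf\{-J-sF\iota(\hat A_0^\delta)^{-1}\iota^*F^*\}.
\]
It also shows that the first curve on the right has invertible end points. By Lemma
\ref{l:pen} with $S=\Sigma\hat A_0$, the second curve converges uniformly to the first
as $\delta\downarrow0$. So the two have the same spectral flow for small $\delta$. \qe

\section{Maslov-type index theory}

\subsection{The Maslov index}

We use the Maslov index of \cite{CLM}, normalized as in \cite[\S4]{Zh}. It is additive
under catenation and direct sums, and invariant under homotopies with fixed end points
and under curves of symplectic maps. Locally it is computed as follows. Let $W,W'$ be
complementary Lagrangian subspaces, and let $\lambda_s=\{w+C_sw;\ w\in W\}$ be a curve
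of Lagrangian subspaces, where $C_s:W\to W'$. Then $Q_s(w,w')=\Omega(w,C_sw')$ is a
Hermitian form with kernel $\lambda_s\cap W$, and
\begin{equation}\label{e:chart}
\Mas\{\lambda_s,W\}=m^+(Q_1)-m^+(Q_0).
\end{equation}
Replacing $\Omega$ by $-\Omega$ exchanges $m^+$ and $m^-$. Hence for every curve
\begin{equation}\label{e:rev}
\Mas_\Omega\{\lambda_s,W\}+\Mas_{-\Omega}\{\lambda_s,W\}
=\dim(\lambda_0\cap W)-\dim(\lambda_1\cap W).
\end{equation}

\subsection{Spectral flow formula for Lagrange multipliers}

In this subsection $\dim Y<\infty$ and $E:V\to Y$ is bounded.

\begin{lemma}\label{l:abs}
Let $A$ and $G$ be bounded and self-adjoint on $V$. Assume that $A$ is Fredholm and
that the compression of $G$ to $K=\ker A\cap\ker E$ is invertible. Then
$S_\eps=A+\ii\eps G+\ii E^*E$ is invertible for small $\eps>0$, and the limit
$M=\lim_{\eps\downarrow0}ES_\eps^{-1}E^*$ exists. The space $\Lambda(A,E)$ is
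Lagrangian and equals $\{(\zeta-\ii M\zeta,M\zeta);\ \zeta\in Y\}$.
\end{lemma}

\bp The operator $S_0$ is Fredholm. Taking imaginary parts shows that
$\ker S_0=\ker S_0^*=K$. So $S_0=0\oplus S'$ on $K\oplus K^\perp$, with $S'$
invertible. The $K$ block of $S_\eps$ is $\eps$ times a fixed invertible matrix, and
the off-diagonal blocks are $O(\eps)$. Hence $S_\eps$ is invertible, and the
compression of $S_\eps^{-1}$ to $K^\perp$ is $(S'+O(\eps))^{-1}$. As $E$ vanishes on
$K$, we get $M=ES'^{-1}E^*$.

For $v\in K^\perp$, the equation $Av=E^*\eta$ is equivalent to $S'v=E^*\zeta$ with
$\zeta=\eta+\ii Ev$. This gives the formula for $\Lambda(A,E)$ and shows that its
dimension is $\dim Y$. It is isotropic because $A$ is self-adjoint. \qe

\begin{proposition}\label{p:lagr}
Let $E$ be surjective. Let $A_s$ be a curve of bounded self-adjoint Fredholm operators
with $\ker A_s\cap\ker E=\{0\}$. Then $\Lambda_s=\Lambda(A_s,E)$ is a continuous curve
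of Lagrangian subspaces. For every subspace $R\subset Y$, the restrictions of the
forms $A_s$ to $V_R=E^{-1}(R)$ satisfy
\[
-\spf\{A_s|_{V_R}\}=\Mas\{\Lambda_s,W(R)\}.
\]
\end{proposition}

\bp The first claim follows from Lemma \ref{l:abs} and (\ref{e:param}).

{\bf Step 1.} Let $R=Y$. This step does not use the surjectivity of $E$. By
catenation we may work on an interval as in Lemma \ref{l:local}, with $F=E$. The space
$W'=\{(-\kappa y,y)\}$ is a Lagrangian complement of $W(Y)=\{0\}\times Y$. The vector
in (\ref{e:param}) is
\[
(0,\ \kappa^{-1}\zeta)+(\zeta-\kappa M_s\zeta,\ M_s\zeta-\kappa^{-1}\zeta)\in W(Y)+W'.
\]
So $Q_s$ is the form $-\kappa^{-1}\la\zeta,(I-\kappa M_s)\zeta\ra$. By
(\ref{e:chart}) and Lemma \ref{l:local}, the Maslov index is
$-\spf\{I-\kappa M_s\}=-\spf\{A_s\}$.

{\bf Step 2.} For general $R$, let $\Pi$ and $\Pi'$ be the orthogonal projections onto
$R$ and $R^\perp$. On $V\oplus R^\perp$ define
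\[
\tilde A_s(v,\mu)=(A_sv-E^*\mu,\ -\Pi'Ev),\qquad \tilde E(v,\mu)=\Pi Ev+\mu .
\]
Then $\tilde A_s$ is self-adjoint and Fredholm, and
$\ker\tilde A_s\cap\ker\tilde E=\{0\}$. The equation
$\tilde A_s(v,\mu)=\tilde E^*\tilde\eta$ says that $A_sv=E^*(\mu+\Pi\tilde\eta)$ and
$\Pi'\tilde\eta=-\Pi'Ev$. Hence $\Lambda(\tilde A_s,\tilde E)=\Psi\Lambda_s$, where
\[
\Psi(\eta,y)=(\Pi\eta-\Pi'y,\ \Pi y+\Pi'\eta).
\]
This map is symplectic and sends $W(R)$ to $W(Y)$. By Step 1,
$-\spf\{\tilde A_s\}=\Mas\{\Lambda_s,W(R)\}$.

{\bf Step 3.} Write $V=V_R\oplus Z$ and $v=v_1+v_2$ accordingly. Since $E$ is
surjective, $\la\mu,Ev_2\ra$ is a nondegenerate pairing of $R^\perp$ with $Z$. Define
$\ell_s(v)\in R^\perp$ by $\la\ell_s(v),Ev_2'\ra=\la A_s(v_1+\frac12v_2),v_2'\ra$ for
all $v_2'\in Z$. The quadratic form of $\tilde A_s$ is then
\[
\la A_sv_1,v_1\ra-2\re\la\mu-\ell_s(v),Ev_2\ra .
\]
So $\tilde A_s$ is congruent to the direct sum of $A_s|_{V_R}$ and a constant form.
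Thus $\spf\{\tilde A_s\}=\spf\{A_s|_{V_R}\}$. \qe

\subsection{Weak solutions of the Hamiltonian system}

The next statement is a form of the du Bois-Reymond lemma.

\begin{lemma}\label{l:dbr}
Let $x\in W^{m,1}([a,b];\C^n)$ with $q\,jx\in L^1$, and let
$\eta=(\eta_a,\eta_b)\in\C^{2d}$. Assume that
$\int_a^b\la q\,jx,jx'\ra dt=\la\eta,\partial x'\ra$ for all $x'\in\D[a,b]$. Then
there is an absolutely continuous $\xi$ such that $(\xi,z_x,x^{(m)})$ solves
{\rm (\ref{e:ham})} and $\eta=(-\xi(a),\xi(b))$. In particular
$(\eta,\partial x)\in\Gr\gamma_q(b,a)$ if $q$ is regular.
\end{lemma}

\bp Write $q\,jx=(f_z,f_w)$. Solve $\dot\xi+\Sh^*\xi=f_z$ with $\xi(b)=\eta_b$. We have
\[
\frac d{dt}\la\xi,z_{x'}\ra=\la(\dot\xi+\Sh^*\xi,\Bh^*\xi),jx'\ra .
\]
So the hypothesis becomes
$\int_a^b\la f_w-\Bh^*\xi,(x')^{(m)}\ra dt=\la\eta_a+\xi(a),z_{x'}(a)\ra$. Here
$(x')^{(m)}\in L^\infty$ and $z_{x'}(a)$ can be prescribed independently. Hence
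$f_w=\Bh^*\xi$ and $\eta_a=-\xi(a)$. \qe

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:1}}

Point values need not be continuous on $H$, so we adjoin them as independent
variables. Let $\D_0[a,b]$ consist of the $x\in\D[a,b]$ with $\partial x=0$, extended
by zero to $[0,T]$. Let $H_0[a,b]$ be its closure in $H$. If two intervals have
disjoint interiors, their spaces $H_0$ are orthogonal both in $H$ and for $\I_s$.

For $y\in\C^{2d}$ let $P_y$ be the polynomial of degree less than $2m$ with
$\partial P_y=y$ on $[a,b]$. We regard it also as an element of $\D$. Define
\[
V[a,b]=H_0[a,b]\oplus\C^{2d},\qquad E(v,y)=y,\qquad
\iota x=(x-P_{\partial x},\ \partial x)\quad\mbox{for }x\in\D[a,b].
\]
The range of $\iota$ is dense. Define $A_s^{[a,b]}$ on $V[a,b]$ by
\begin{equation}\label{e:loc}
\la A_s^{[a,b]}(v,y),(v',y')\ra=\I_s(v,v')+\I_s(v,P_{y'})+\I_s(P_y,v')
+\int_a^b\la p_s\,jP_y,jP_{y'}\ra dt .
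\end{equation}
This is a norm continuous curve of bounded self-adjoint operators, and
$\la A_s^{[a,b]}\iota x,\iota x'\ra=\int_a^b\la p_s\,jx,jx'\ra dt$.

The sum $H_0[0,a]\oplus H_0[a,b]\oplus H_0[b,T]$ has finite codimension in $H$, and
$\I_s$ splits on it. Hence $\I_s$ is Fredholm on $H_0[a,b]$, and $A_s^{[a,b]}$ is
Fredholm. For $v\in H_0[a,b]$ and $x\in\D$ we have
$\I_s(v,x)=\la A_s^{[a,b]}(v,0),\iota(x|_{[a,b]})\ra$. Therefore
\begin{equation}\label{e:inner}
\ker A_s^{[a,b]}\cap\ker E=H_0[a,b]\cap\ker\I_s ,
\end{equation}
where $\ker\I_s$ is the kernel on all of $H$.

\begin{lemma}\label{l:limit}
Part {\rm (i)} of Theorem {\rm\ref{t:1}} holds, and
$\Gamma_s(a,b)=\Lambda(A_s^{[a,b]},E)$.
\end{lemma}

\bp Test $\I_g\ge0$ on $(\ii k)^{-m}e^{\ii kt}\phi(t)$ with $\phi$ smooth, and let
$k\to\infty$. We get $\int\la g_{ww}\phi,\phi\ra dt\ge0$, so $g_{ww}\ge0$ almost
everywhere. Thus $q=p_s+\ii\eps g+\ii\delta\rho I$ satisfies
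$\im q_{ww}\ge\delta\rho I$. Hence $|q_{ww}^{-1}|\le(\delta\rho)^{-1}$, while
$|q|\le2\rho$. So $q$ is regular.

Let $X$ be the Hilbert space of all $x\in W^{m,1}([a,b];\C^n)$ with
$\|x\|_X^2=\int_a^b\rho|jx|^2dt<\infty$. Truncation of $x^{(m)}$ shows that $\D[a,b]$
is dense in $X$. Since $\rho\ge1+|g|$, the map $\iota$ extends to a bounded map
$X\to V[a,b]$ with dense range, and $E\iota x=\partial x$.

Put $A=A_s^{[a,b]}$. Define $G$ by (\ref{e:loc}) with $g$ in place of $p_s$. The
compression of $G$ to $\ker E$ is the identity, and the Cauchy--Schwarz inequality in
$H$ gives $\la G(v,y),(v,y)\ra\ge\frac12\|v\|^2-C|y|^2$. So for small $\eps$ the
operator $S_\eps=A+\ii\eps G+\ii E^*E$ has a uniformly positive imaginary part, and
Lemma \ref{l:pen} applies to $-\ii S_\eps$. It shows that
\[
M_{\eps,\delta}:=E\iota(\iota^*S_\eps\iota+\ii\delta)^{-1}\iota^*E^*
\longrightarrow ES_\eps^{-1}E^*\qquad(\delta\downarrow0).
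\]
For $\zeta\in\C^{2d}$, the function
$x=(\iota^*S_\eps\iota+\ii\delta)^{-1}\iota^*E^*\zeta\in X$ satisfies
$\partial x=M_{\eps,\delta}\zeta$ and
\[
\int_a^b\la q\,jx,jx'\ra dt=\la\zeta-\ii\,\partial x,\partial x'\ra
\qquad\mbox{for all }x'\in X .
\]
By Lemma \ref{l:dbr} and a count of dimensions,
\[
\Gr\gamma_q(b,a)=\{(\zeta-\ii M_{\eps,\delta}\zeta,\ M_{\eps,\delta}\zeta);\
\zeta\in\C^{2d}\}.
\]
Let $\delta\downarrow0$, and then apply Lemma \ref{l:abs}. \qe

The next lemma takes the place of unique continuation.

\begin{lemma}\label{l:part}
There is a partition $\Delta_0$ such that every refinement $\Delta$ satisfies
\begin{equation}\label{e:adm}
H_0[t_{k-1},t_k]\cap\ker\I_s=\{0\}\qquad\mbox{for all $k$ and all }s\in[0,1].
\end{equation}
\end{lemma}

\bp Fix $t\in[0,T)$. We first show that $\bigcap_{r>0}H_0[t,t+r]=\{0\}$. Let $v$
belong to this intersection, and let $x\in\D_0[t,t+r_0]$ for some $r_0>0$. Take smooth
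$\chi_r$ equal to $0$ on $[0,t+r]$ and to $1$ beyond $t+2r$, with
$|\chi_r^{(l)}|\le Cr^{-l}$ for $l\le m$. Since
$|x^{(l)}(t')|\le C|t'-t|^{m-l}$, the functions $j(x-\chi_rx)$ are bounded uniformly
in $r$. They are supported in $[t,t+2r]$, so
\[
\|x-\chi_rx\|^2\le C\int_t^{t+2r}|g|\,dt'\longrightarrow0 .
\]
But $\chi_rx$ is orthogonal to $H_0[t,t+r]$, which contains $v$. Hence $v$ is
orthogonal to $H_0[t,t+r_0]$, and $v=0$.

Let ${\cal K}$ be the set of unit vectors of $H$ which lie in $\ker\I_s$ for some $s$.
It is compact. Indeed, if $v_k\in\ker\I_{s_k}$ are unit vectors and $s_k\to s$, then
$\I_s(v_k,\cdot)\to0$ in norm. As $\I_s$ is Fredholm, a subsequence converges, and its
limit lies in $\ker\I_s$.

The compact sets ${\cal K}\cap H_0[t,t+r]$ decrease to the empty set as
$r\downarrow0$, so one of them is empty. The same argument works to the left of any
$t\in(0,T]$. So each $t$ has an $r_t>0$ such that ${\cal K}$ meets neither
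$H_0[t-r_t,t]$ nor $H_0[t,t+r_t]$, where the intervals are intersected with $[0,T]$.
Cover $[0,T]$ by finitely many intervals $(t-r_t,t+r_t)$. Let $\Delta_0$ consist of
$0$, $T$ and those centres and end points of these intervals which lie in $[0,T]$.
Every subinterval of a refinement of $\Delta_0$ lies in one of the above half
intervals. \qe

\noindent{\bf Proof of Theorem \ref{t:1}.}\hspace{2mm} Part (i) is Lemma
\ref{l:limit}. Part (iii) is Proposition \ref{p:op} for the embedding $F:H_R\to L^2$.
We prove (ii) for any partition $\Delta$ satisfying (\ref{e:adm}).

Let $V$, $A_s$ and $E$ be the direct sums of the local objects over the subintervals
of $\Delta$. By (\ref{e:inner}) and (\ref{e:adm}), $\ker A_s\cap\ker E=\{0\}$. By
Lemma \ref{l:limit}, $\Lambda(A_s,E)=\Gamma_s^\Delta$. Proposition \ref{p:lagr} shows
that this curve is continuous and that
\begin{equation}\label{e:broken}
-\spf\{A_s|_{E^{-1}(R_\Delta)}\}=\Mas\{\Gamma_s^\Delta,W(R_\Delta)\}.
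\end{equation}

For $y=(y_1,\ldots,y_N)\in R_\Delta$, the polynomials $P_{y_k}$ on the subintervals
fit together to a function $P^\Delta_y\in\D_R$. Define the bounded map
\[
\Phi:E^{-1}(R_\Delta)\to H_R,\qquad
\Phi\big((v_k,y_k)_{k=1}^N\big)=\sum_kv_k+P_y^\Delta .
\]
It is isometric on $\ker E$, because the spaces $H_0[t_{k-1},t_k]$ are mutually
orthogonal. Hence it has finite-dimensional kernel and closed range. The range
contains $\D_R$, so $\Phi$ is onto.

The form $A_s$ on $E^{-1}(R_\Delta)$ equals $\I_{s,R}(\Phi\,\cdot,\Phi\,\cdot)$,
because both agree on the dense subspace of elements coming from $\D_R$. It is
therefore congruent to the direct sum of $\I_{s,R}$ and the zero form on $\ker\Phi$.
So the left side of (\ref{e:broken}) is $-\spf\{\I_{s,R}\}$. \qe

\subsection{Proof of Theorem \ref{t:2}}

Put $f=h^{1/2}x^{(m)}$. Then $\|x^{(m)}\|_{L^1}\le\|h^{-1/2}\|_{L^2}\|f\|_{L^2}$. It
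follows that $x\mapsto(z_x(0),f)$ is an isomorphism of $H$ onto $\C^d\oplus L^2$, and
that $H$ consists of the $x\in W^{m,1}$ with $f\in L^2$. In particular $H$ embeds in
$L^2$. The map $x\mapsto z_x$ from $H$ to $C([0,T];\C^d)$ is compact by the
Arzel\`a--Ascoli theorem. We have
\[
\I_s(x,x)=\int_0^T\big(\la\beta_sf,f\ra+2\re\la h^{-1/2}(p_s)_{wz}z_x,f\ra
+\la(p_s)_{zz}z_x,z_x\ra\big)dt .
\]
So $\I_s$ is a norm continuous curve of compact perturbations of multiplication by
$\beta_s$. A multiplication operator on $L^2$ is Fredholm exactly when its symbol has
an inverse in $L^\infty$. This proves the criterion for (F).

Assume it holds. Then $(p_s)_{ww}^{-1}=h^{-1/2}\beta_s^{-1}h^{-1/2}$. The four
functions in the definition of regularity are therefore continuous curves in $L^1$. So
$p_s$ is regular, and $\gamma_{p_s}(t)$ is jointly continuous in $(s,t)$.

Since $\partial$ is bounded on $H$, the map $\iota$ extends to an isomorphism
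$H\to V[0,T]$. Suppose that $A_s^{[0,T]}\iota x=E^*\eta$. Then $p_s\,jx\in L^1$, and
Lemma \ref{l:dbr} gives $(\eta,\partial x)\in\Gr\gamma_{p_s}(T)$. By Lemma
\ref{l:limit} and equality of dimensions, $\Gamma_s(0,T)=\Gr\gamma_{p_s}(T)$. If
$\eta=0$ and $\partial x=0$, then $x=0$ by uniqueness for the initial value problem.
By (\ref{e:inner}), the trivial partition satisfies (\ref{e:adm}). Hence
\[
-\spf\{L_{s,R}\}=-\spf\{\I_{s,R}\}=\Mas\{\Gr\gamma_{p_s}(T),W(R);\ 0\le s\le1\}.
\]
Since $\gamma_{p_s}(0)=I$, homotopy invariance on the square of all $(s,t)$ shows that
the last term is $i_{W(R)}(\gamma_{p_1})-i_{W(R)}(\gamma_{p_0})$. \qe

\subsection{Proof of Theorem \ref{t:3}}

Let $X$ be the space from the proof of Lemma \ref{l:limit}, for the interval $[0,T]$
and the present $\rho$. Put $X_R=\{x\in X;\ \partial x\in R\}$. The subspace $\D_R$ is
dense in $X_R$, and its identity map extends to a bounded map $\iota:X_R\to H_R$ with
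dense range. Let $A_s$ represent the form of $p_s=(1-s)p_0+sp_1$ on $H_R$. Let
$\hat p_s$ be (\ref{e:hat}) with $p_s$ in place of $p_1$. On $X_R\oplus X_R$, the form
of $\hat p_s$ is represented by the operator $\hat A_s^\delta$ of Proposition
\ref{p:double}. Choose $\eps$ and $\delta$ as in that proposition.

We have $|\hat p_s|\le C\rho$. So Theorem \ref{t:2} applies to $\hat p_s$ with
$h=\rho I_{2n}$, and the space $H$ of that theorem is $X\oplus X$ with an equivalent
norm. The forms are Fredholm by Proposition \ref{p:double}. Hence $\hat p=\hat p_1$ is
regular, and
\[
I(\I_{0,R},\I_{1,R})=-\spf\{\hat A_s^\delta\}
=i_{W(R\oplus R)}(\gamma_{\hat p})-i_{W(R\oplus R)}(\gamma_{\hat p_0}).
\]

It remains to compute the last term. Join $\hat p_0$ to $\diag(\rho I,-\rho I)$ by a
segment. The corresponding operators are $(1-\tau)\hat A_0^\delta+\tau\diag(I,-I)$.
After multiplication by $\Sigma$, their Hermitian parts are at least $(1-\tau)\delta$.
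So they are invertible for $\tau<1$, and clearly also for $\tau=1$. Theorem \ref{t:2}
now gives
\[
i_{W(R\oplus R)}(\gamma_{\hat p_0})=i_{W(R)}(\gamma_{\rho I})+i_{W(R)}(\gamma_{-\rho I}).
\]
The map $(\xi,z)\mapsto(-\xi,z)$ conjugates $\gamma_{\rho I}$ to $\gamma_{-\rho I}$,
reverses $\Omega$ and preserves $W(R)$. By (\ref{e:rev}), the sum equals
\[
\dim(\Gr(I_{2d})\cap W(R))-\dim(\Gr\gamma_{\rho I}(T)\cap W(R)).
\]
A solution of (\ref{e:ham}) for $q=\rho I$ with boundary values $(\eta,y)\in W(R)$
satisfies $\int\rho(|z|^2+|w|^2)dt=\la\eta,y\ra=0$. Then $\Bh^*\xi=0$ and
$\dot\xi+\Sh^*\xi=0$, which force $\xi=0$. So the second dimension is zero, and
(\ref{e:rel}) follows. \qe

\subsection{Proof of Theorem \ref{t:4}}

Put
\[
\sigma(t)=1+\int_t^T\frac{dt'}{h(t')},\qquad \Dh x=h\sigma\dot x+\tfrac12x,\qquad
d\mu=\frac{dt}{h\sigma^2},\qquad\vartheta=2\pi s .
\]
The total mass of $\mu$ is $\int_1^\infty\sigma^{-2}d\sigma=1$. For $x=(x_1,x_2)$
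define $\|x\|^2=\int(|\Dh x|^2+|x|^2)d\mu$ and
\[
\I_s(x,x)=\int_0^T\Big(2\re\big(\Dh x_1\,\overline{(\Dh x_2+x_2)}
+\cos\vartheta\,x_1\bar x_2\big)+\sin\vartheta\,(|x_1|^2-|x_2|^2)\Big)d\mu .
\]
The coefficients are linear combinations of the integrable functions $h$, $1/\sigma$
and $1/(h\sigma^2)$. The highest order term is as stated, and $p_1=p_0$. For $T=1$ and
$h=t^2$ we have $\sigma=1/t$, so the three functions are $t^2$, $t$ and $1$.

Substitute $\tau=\log\sigma\in[0,\infty)$ and $\phi(\tau)=\sigma^{-1/2}x$. Then
$\phi'=-\sigma^{-1/2}\Dh x$ and $|d\tau|=\sigma\,d\mu$. So $\|x\|$ is the $H^1$ norm of
$\phi$, and the $\I_s$ form a smooth curve of bounded forms. Moreover $H_R$ becomes
$H_0^1(0,\infty)$. Indeed, a smooth $\phi$ of compact support gives an absolutely
continuous $x$ with $\int h|\dot x|^2dt<\infty$. Such an $x$ is approximated from
$\D_R$ by truncating $\dot x$ and subtracting a linear function.

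In the new variables $\I_{s,R}$ is the form of
\[
\begin{pmatrix}\sin\vartheta&B^*\\ B&-\sin\vartheta\end{pmatrix},\qquad
B=-\frac{d^2}{d\tau^2}-\frac d{d\tau}+\cos\vartheta .
\]
At frequency $k$, the square of its symbol is the scalar
\[
(k^2+\cos\vartheta)^2+k^2+\sin^2\vartheta\ \ge\ k^4-k^2+1\ \ge\ \tfrac14(1+k^2)^2 .
\]
So the form is invertible on $H^1(\R)$. It splits on the subspace
$H_0^1(-\infty,0)\oplus H_0^1(0,\infty)$, which has finite codimension. Hence it is
Fredholm on $H_0^1(0,\infty)$, and (F) holds.

Let $\phi$ lie in the kernel. Then $B\phi_1=\sin\vartheta\,\phi_2$ and
$B^*\phi_2=-\sin\vartheta\,\phi_1$. Pairing these equations with $\phi_2$ and $\phi_1$
gives $\sin\vartheta\,\|\phi\|_{L^2}^2=0$. So a nonzero $\phi$ requires
$\sin\vartheta=0$ and $B\phi_1=B^*\phi_2=0$. The characteristic equations of $B$ and
$B^*$ are $\lambda^2\pm\lambda-\cos\vartheta=0$. A nonzero decaying solution which
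vanishes at $\tau=0$ exists only if both roots have negative real part. This happens
only for $B$ and $\cos\vartheta=-1$.

Thus the only crossing is at $s=\frac12$, and its kernel is spanned by
$\phi=(e^{-\tau/2}\sin(\sqrt3\,\tau/2),\,0)$. There
$\frac d{ds}\I_s(\phi,\phi)=-2\pi\|\phi\|_{L^2}^2<0$. Hence $\spf\{\I_{s,R}\}=-1$. \qe

\subsection{Complements}\label{ss:compl}

\begin{remark}[The partition is needed]\label{r:part}\rm
Let $m=n=T=1$ and $R=\C^2$. Take
$\I_s(x,x)=\int(t(1-t)|\dot x|^2+(1-2s)|x|^2)dt$, with the energy $\I_0$. Then
$L_{s,R}$ is a shifted Legendre operator with eigenvalues $k(k+1)+1-2s$, $k\ge0$. So
(F) holds and the spectral flow is $-1$. Logarithmic cut-off functions show that
$H_0[0,1]=H$. Hence $(-P_y,y)\in\ker A_s^{[0,1]}$ for every $y$, and
$\Gamma_s(0,1)=\{0\}\times\C^2$ is constant. Thus (\ref{e:main}) fails for the trivial
partition.
\end{remark}

\begin{remark}[All Lagrangian boundary conditions]\rm
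Suppose that $\partial$ is bounded on $H$. This can be arranged by adding
$|\partial x|^2=\int\frac d{dt}((2t/T-1)|z_x|^2)dt$ to the energy. Add to $\I_s$ a
term $\la\theta_s\partial x,\partial x'\ra$, where $\theta_s$ is a curve of Hermitian
matrices. In the proof of Theorem \ref{t:1}(ii), this replaces $A_s$ by
$A_s+E^*\theta_sE$, with $\theta_s$ acting on the outer boundary values. The space
$\ker A_s\cap\ker E$ does not change, and $\Lambda(A_s,E)$ is moved by the symplectic
map $(\eta,y)\mapsto(\eta+\theta_sy,y)$. So (\ref{e:main}) holds with the outer
condition $W(R)$ replaced by $\{(\eta,y);\ y\in R,\ \eta+\theta_sy\in R^\perp\}$. Every
Lagrangian subspace has this form for some $R$ and $\theta$.
\end{remark}

\begin{remark}[Singular ends and infinite intervals]\rm
Suppose that $g$ and $p_s$ are only locally integrable on $(0,T]$, with $p_s$
continuous in $L^1_{\rm loc}$. Suppose also that (F) holds on the completion of the
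test functions vanishing near $0$. A half-line is brought to this form by a change of
variable. Let $\chi_k$ be a locally finite smooth partition of unity on $(0,T]$ with
compact supports, and substitute $x=(\sum c_k\chi_k)\tilde x$. If the numbers $c_k>0$
decrease fast enough, the new coefficients are integrable and continuous in $L^1$, and
$\sum c_k\chi_k\tilde x$ converges in energy for every $\tilde x\in\D$. So the
completion is unchanged, and Theorem \ref{t:1} applies. The same device works at both
ends. No asymptotic condition on the coefficients is used.
\end{remark}

\begin{remark}[Operators of any order]\rm
Let $\ell=\sum_{k\le m}a_k\,d^k/dt^k$ with $a_k\in L^2$. Assume only that $\ell$ is
essentially self-adjoint on $\D_R$, with closure $L$. Let $c_s$ be a Hermitian curve in
$L^\infty$ with $c_0=0$ such that each $L+c_s$ is Fredholm. On pairs $(x,x')$ with
$\partial x\in R$ and $x'$ free, take the energy and the forms
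\[
\|\ell x\|_{L^2}^2+\|x\|_{L^2}^2+\|x'\|_{L^2}^2,\qquad
2\re\la\ell x,x'\ra_{L^2}+\tfrac12\la c_s(x+x'),x+x'\ra_{L^2}.
\]
The completion is $\dom L\oplus L^2$. Let $F$ be its embedding in $L^2\oplus L^2$, and
let $A_s$ represent the forms. In the variables $(x\pm x')/\sqrt2$, the associated
operator is $\hat L_s=(L+c_s)\oplus(-L)$.

By the spectral theorem $A_0+\ii F^*F$ is invertible, and
$F(A_0+\ii F^*F)^{-1}F^*=(\hat L_0+\ii)^{-1}$. Also
$A_s=(A_0+\ii F^*F)+F^*((c_s\oplus0)-\ii)F$. For bounded operators $S$ and $S'$, the
operator $I+SS'$ is Fredholm if and only if $I+S'S$ is. Since
$I+((c_s\oplus0)-\ii)(\hat L_0+\ii)^{-1}=\hat L_s(\hat L_0+\ii)^{-1}$ is Fredholm, so
is $A_s$. Thus (F) holds, and Theorem \ref{t:1} computes $\spf\{L+c_s\}$. The order of
$\ell$ may be odd, and its highest order coefficient may degenerate anywhere.
\end{remark}

\end{document}
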